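# Minimax rates for counterfactual revenue estimation in rank-based auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An auctioneer observes $N$ equilibrium bids from one $n$-bidder rank-based auction and wants to estimate the per-bidder revenue of another. Chawla, Hartline, Nekipelov and Shah state the error bound $O(n^2\log N/\sqrt N)$. We show that the minimax error is $\Theta(\min\{1,n^{3/2}/\sqrt N\})$ for all $n\ge3$ and all $N$, under both all-pay and first-price payments. We also determine the minimax error for each $k$-unit counterfactual, and for A/B tests that run the counterfactual with probability $\varepsilon$. For A/B tests it is of order $\sqrt{n/N}\,\log(1/\varepsilon)/\log\log(1/\varepsilon)$ until it reaches the worst-case rate. One estimator, with no truncation or tuning parameter, attains all these rates. We also show that the earlier estimator does not satisfy its stated bound uniformly in $n$.

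## 1. Model and previous results

We use the model of [1]. There are $n\ge3$ bidders with i.i.d. values from a continuous distribution on $[0,1]$, whose quantile function is $v$. A *rank-based auction* serves the $k$th highest bidder with probability $\omega_k$, where $1\ge\omega_1\ge\dots\ge\omega_n\ge0$. We assume $\omega_1>\omega_n$, since otherwise the revenue is zero and bids carry no information. The allocation rule is
$$x(q)=\sum_{k=1}^n\omega_k\binom{n-1}{k-1}q^{n-k}(1-q)^{k-1}.$$

Put $m=n-2$ and define the probability densities
$$\beta_j(q)=(m+1)\binom mj q^j(1-q)^{m-j},\qquad 0\le j\le m.$$
The $k$-unit auction $x_k$, for $1\le k\le n-1$, has $x_k'=\beta_{n-1-k}$. In general $x'=\sum_{k<n}(\omega_k-\omega_{k+1})x_k'$.

Let $\iota=0$ for all-pay payments and $\iota=1$ for first-price payments. The Bayes–Nash equilibrium is unique and efficient [4]. By the payment identity [5], the bid function $b$ of the *incumbent* auction $x$ and the per-bidder revenue $P_y$ of a *counterfactual* auction $y$ are
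$$b(q)=x(q)^{-\iota}\int_0^q v\,x',\qquad P_y=\int_0^1(1-q)\,y'(q)\,v(q)\,dq. \tag{1}$$
The analyst knows $x$ and $y$ and observes $b(U_1),\dots,b(U_N)$, where the $U_i$ are i.i.d. uniform on $[0,1]$. Write $B_1\le\dots\le B_N$ for the sorted bids. The minimax risk, with the infimum taken over all estimators, is
$$\mathcal R_N(x,y)=\inf_{\tilde P}\ \sup_v\ \mathbb E|\tilde P-P_y|.$$
Throughout, $c,C>0$ are absolute constants that may change from line to line, and $\asymp$ means equality up to such constants.

**Previous results.** The best finite-sample bounds I know of are those of Chawla, Hartline, Nekipelov and Shah [1], which combines and improves [2, 3]. Their all-pay estimator is
$$\sum_{i=i_0}^{N-i_0}\Big(1-\frac iN\Big)\frac{y'(i/N)}{x'(i/N)}\,(B_{i+1}-B_i),\qquad i_0=\max\{25\log\log N,\ n\}. \tag{2}$$
They state the following bounds on its mean absolute error, along with first-price analogues:

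- $16n^2\log N/\sqrt N$ for arbitrary $x,y$ (Theorem 3.1, the main theorem).
- $80n\log(n/\varepsilon)/\sqrt N$ when $x$ runs $y$ with probability $\varepsilon$ (Corollary 3.5).
- $80\Phi/\sqrt N$ when $y=x_k$, for a quantity $\Phi\ge \sup x_k'\cdot\max\{1,\log\sup(x_k'/x')\}$ (Theorem 3.2).

They give no lower bounds in $n$ or $\varepsilon$. Hartline and Taggart [6] use this inference method as a black box. Andreyanov and Franguridi [7] prove limit theorems for linear functionals of $v$ in single-item first-price auctions, with the number of potential bidders fixed.

## 2. New results

Put $R=x'/x^{\iota}$ and $a=v-\iota b$. By (1),
$$b'=aR,\qquad 0\le a\le1,\qquad v=a+\iota b. \tag{3}$$
For $0\le i\le N$, let
$$I_i=\Big[\frac i{N+1},\frac{i+1}{N+1}\Big),\qquad \pi_i(u)=(N+1)\binom Ni u^i(1-u)^{N-i}.$$
For a nonnegative $C^1$ weight $w$ on $[0,1]$, put $\bar w_i=(N+1)\int_{I_i}w$ and $\bar R_i=\int_0^1R\,\pi_i$. The latter is finite for $i\ge1$, because $uR(u)$ is bounded. We estimate $\int wv$ by
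$$\hat P(w)=\sum_{i=1}^{N-1}\frac{\bar w_i}{\bar R_i}(B_{i+1}-B_i)+\iota\sum_{i=1}^NB_i\int_{(i-1)/N}^{i/N}w . \tag{4}$$
The revenue estimator is $\hat P_y=\hat P(w)$ with $w(q)=(1-q)y'(q)$.

The use of bid spacings comes from [1]. The essential change is that each spacing is divided by the Beta average $\bar R_i$ instead of the point value $R(i/N)$.

Let $g=x'/\int x'$ and $h=y'/\int y'$, and define
$$D=\int_0^1h\log\frac hg,\qquad \psi(z)=\frac{e^2+z}{\log(e^2+z)}.$$
On $[0,\infty)$ the function $\psi$ is greater than 1, increasing and concave, and hence subadditive.

**Theorem 1 (upper bounds).** For both payment formats, all $n\ge3$, $N\ge1$, and all $x,y,v$:

(a) $\displaystyle \mathbb E|\hat P_y-P_y|\le C\min\Big\{1,\ \sqrt{\frac nN}\,\min\{n,\psi(D)\}\Big\}.$

(b) If $x'\ge\varepsilon y'$ with $0<\varepsilon\le1$, then (a) holds with $\log(1/\varepsilon)$ in place of $D$.

(c) If $y=x_k$, then $\displaystyle \mathbb E|\hat P_y-P_y|\le C\min\Big\{\frac kn,\ n\sqrt{\frac{k}{(n-k)N}}\Big\}.$

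**Theorem 2 (minimax rates).** For both payment formats and all $n\ge3$, $N\ge1$:

(a) $\displaystyle\sup_{x,y}\mathcal R_N(x,y)\asymp\min\Big\{1,\frac{n^{3/2}}{\sqrt N}\Big\}$.

(b) For $0<\varepsilon\le\frac12$, with the supremum over rank-based auctions $z$ and $y$,
$$\sup_{z,y}\mathcal R_N\big((1-\varepsilon)z+\varepsilon y,\ y\big)\asymp\min\Big\{1,\ \sqrt{\frac nN}\,\min\big\{n,\psi(\log\tfrac1\varepsilon)\big\}\Big\}.$$

(c) For each $1\le k\le n-1$, $\displaystyle\ \sup_x\mathcal R_N(x,x_k)\asymp\min\Big\{\frac kn,\ n\sqrt{\frac{k}{(n-k)N}}\Big\}$.

So the main bound of [1] improves by a factor $\sqrt n\log N$, its A/B bound improves by a factor of at least $\sqrt n$, and both new bounds are optimal up to constants. The bound in Theorem 1(a) is also $O(\Phi/\sqrt N)$, because $\sup x_k'\ge c\sqrt n$ and $D\le\log\sup(x_k'/x')$.

Optimality here refers to the suprema displayed in Theorem 2, not to every individual pair $(x,y)$. The hard incumbents have $\omega_n>0$, as the model allows. This is immaterial for all-pay bids, which depend only on $x'$. I do not claim sharpness for first-price incumbents restricted to $\omega_n=0$.

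**Corollary 3.** For any incumbent and either payment format:

(a) There are estimators $\tilde P_y$ with $\mathbb E\sup_y|\tilde P_y-P_y|\le Cn^{3/2}/\sqrt N$.

(b) For every $y$, $\hat P(y)$ estimates the per-bidder welfare $\int yv$ with mean absolute error at most $Cn/\sqrt N$.

For welfare, [1, Theorem 7.2] states $O(n\log n\log(n/\varepsilon)/\sqrt N)$ and requires a test auction to be mixed into the incumbent.

## 3. Reduction to a deterministic quantity

Define $T_i=\int\pi_i\,|R/\bar R_i-1|$ for $1\le i\le N-1$, and $T_0=T_N=1$. Let $T(q)=T_i$ for $q\in I_i$. Note that $T\le2$.

**Lemma 4.** We have $\mathbb E|\hat P(w)-\int wv|\le3\int w$, and
$$\mathbb E\Big|\hat P(w)-\int wv\Big|\le\int wT+\frac1{\sqrt N}\Big(\int_0^1\sqrt{s(1-s)}\,|w'(s)|\,ds+2\sup_s\sqrt s\,w(s)\Big).$$

*Proof.* Let $F_N$ be the empirical distribution function of the $U_i$, so that $\Pr[NF_N(u)=i]=\pi_i(u)/(N+1)$. By (3), the first sum in (4) equals
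$$\Sigma=\int_0^1a(u)\sum_{i=1}^{N-1}\mathbf 1\{NF_N(u)=i\}\,\bar w_i\frac{R(u)}{\bar R_i}\,du .$$
Thus $\Sigma\ge0$ and $\mathbb E\Sigma\le\sum_i\bar w_i/(N+1)\le\int w$. Both the second sum in (4) and $\int wv$ lie in $[0,\int w]$. This proves the first claim.

Next use $0\le a\le1$, and insert $\bar w_i$ between $\bar w_iR(u)/\bar R_i$ and $w(u)$. For $i=0$ and $i=N$, insert it between $0$ and $w(u)$. This gives
$$\mathbb E\Big|\Sigma-\int wa\Big|\le\int wT+\sum_{i=0}^N\int_{I_i}\int_0^1\pi_i(u)\,|w(q)-w(u)|\,du\,dq .$$

Let $G$ and $Q$ be the empirical distribution function and empirical quantile function of $N+1$ independent uniforms. For $q\in I_i$, the variable $Q(q)$ has density $\pi_i$. So the last sum equals $\mathbb E\int|w(q)-w(Q(q))|\,dq$. The set of $q$ for which a given $s$ lies between $q$ and $Q(q)$ has measure $|G(s)-s|$. The sum is therefore at most
$$\int|w'(s)|\;\mathbb E|G(s)-s|\,ds\le N^{-1/2}\int\sqrt{s(1-s)}\,|w'(s)|\,ds.$$
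(This is a standard one-dimensional transport estimate; see [8].)

Finally, $b$ is nondecreasing with values in $[0,1]$. Writing $b(u)=b(0+)+\int\mathbf 1\{s<u\}\,db(s)$ gives
$$\sum_{i=1}^NB_i\int_{(i-1)/N}^{i/N}w-\int wb=\int\Big(\int_{F_N(s)}^sw\Big)\,db(s).$$
Put $W=\sup_s\sqrt s\,w(s)$. The inner integral has absolute value at most
$$2W\big|\sqrt{F_N(s)}-\sqrt s\big|\le2W|F_N(s)-s|/\sqrt s,$$
whose mean is at most $2W/\sqrt N$. Since $v=a+\iota b$, the lemma follows. ∎

We will use the standard bound on binomial probabilities,
$$\beta_j(q)\le(m+1)\min\{1,(mq(1-q))^{-1/2}\}. \tag{5}$$
We also have $s(1-s)\beta_j'=(j-ms)\beta_j$, and the right side vanishes at $s=0$ and $s=1$. Cauchy–Schwarz and integration by parts give
$$\Big(\int\sqrt{s(1-s)}\,|\beta_j'|\Big)^2\le\int \frac{s(1-s)\beta_j'^2}{\beta_j}=\int(j-ms)\beta_j'=m .$$
The slope $y'$ is a nonnegative combination of the $\beta_j$ with total weight at most 1. So for $w=(1-q)y'$, Lemma 4 yields
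$$\mathbb E|\hat P_y-P_y|\le\int wT+C\sqrt{n/N}. \tag{6}$$
It remains to bound $T$, which depends on neither the data nor $v$.

## 4. Local regularity

Use the coordinate $t(u)=\log\frac u{1-u}$. For a base point $q\in(0,1)$, put $\tau=t(u)-t(q)$, $\sigma^2=q(1-q)$, and
$$\kappa(\tau)=\log(1-q+qe^\tau)-q\tau=\mathrm{kl}(q\|u),$$
where $\mathrm{kl}$ is the Kullback–Leibler divergence between Bernoulli laws.

We have $\kappa'=u-q$ and $\kappa''=u(1-u)$. Since $|\partial_\tau\log(u(1-u))|\le1$, it follows that $\sigma^2e^{-|\tau|}\le u(1-u)\le\sigma^2e^{|\tau|}$. Integrating twice gives
$$\kappa(\tau)\le\sigma^2(e^{|\tau|}-1-|\tau|)\ \text{ for all }\tau,\qquad \tfrac13\sigma^2\tau^2\le\kappa(\tau)\le\sigma^2\tau^2\ \text{ for }|\tau|\le1. \tag{7}$$

**Definition.** A positive function $f$ on $(0,1)$ is *$(L,M)$-regular at $q$* if
$$\big|\log (f(u)/f(q))\big|\le L|\tau|+M\kappa(\tau)\quad\text{for all }u\in(0,1).$$
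The parameters add under products and quotients.

Let $f$ be a nonzero nonnegative combination of the functions $u^j(1-u)^{d-j}$, $0\le j\le d$. Examples are $g$ and $h$ with $d=m$, and $x$ with $d=m+1$. Then $f(u)(1-u)^{-d}=\sum_jc_je^{jt}$ with $c_j\ge0$, and the logarithm of this sum is convex in $t$. Therefore
$$\partial_t\log f+d\cdot u\ \text{ is nondecreasing and lies in }[0,d]. \tag{8}$$
In particular, $f$ is $(d,0)$-regular at every point, and $\log(f(u)/f(q))+d\,\kappa(\tau)$ is convex in $\tau$.

**Lemma 5.** If $R$ is $(L,M)$-regular at $q$, with $L\ge1$ and $M\ge0$, then
$$T(q)\le C\Big(\frac L{\sigma\sqrt N}+\frac MN\Big).$$

*Proof.* Put $S=\sigma\sqrt N$ and $\eta=(L+2)/S+M/N$. Since $T\le2$, we may assume $\eta\le1/6$. Then $S\ge18$, so $q\in I_i$ for some $1\le i\le N-1$. Also $|i-Nq|\le1$.

Let $\nu$ be the probability measure proportional to $e^{-N\kappa(\tau)}d\tau$. We have
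$$u^i(1-u)^{N-i}=q^i(1-q)^{N-i}e^{(i-Nq)\tau-N\kappa(\tau)},\qquad du=u(1-u)\,d\tau.$$
So $\pi_i\,du$ and $R\pi_i\,du$ are proportional to $f_0\,d\nu$ and $f_1\,d\nu$ respectively, where
$$f_0=e^{(i-Nq)\tau}\,\frac{u(1-u)}{\sigma^2},\qquad f_1=f_0\,\frac{R(u)}{R(q)}.$$
For $l=0,1$ we have $|\log f_l|\le(L+2)|\tau|+M\kappa$.

Put $z=S\tau$ and $Y=N\kappa(\tau)$. By (7), $z^2/3\le Y\le z^2$ for $|z|\le1$. Convexity of $Y$ then gives $|z|\le1+3Y$ for all $z$. Hence $|\log f_l|\le\eta(1+3Y)$, and
$$\|f_l-1\|_{L^1(\nu)}\le\frac{\eta\int(1+3Y)e^{1/6-Y/2}\,dz}{\int_{-1}^1e^{-1}\,dz}\le C\eta\int e^{-|z|/12}\,dz\le C\eta .$$
Write $\nu(f_l)=\int f_l\,d\nu$. Replacing $f_l$ by $f_l/\nu(f_l)$ changes it by $|\nu(f_l)-1|\le C\eta$ in $L^1(\nu)$. Therefore
$$T_i=\big\|f_1/\nu(f_1)-f_0/\nu(f_0)\big\|_{L^1(\nu)}\le C\eta. \qquad ∎$$

Lemma 5 and (8) already give the worst-case rate. The next four lemmas give the dependence on $D$. They control the variation of the mixture $g$ near $q$ by how far $g(q)$ falls below a maximal function. This is in the spirit of score bounds for Gaussian mixtures [9]. Define
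$$g^*(q)=\sup_{0<u<1}g(u)e^{-m\,\mathrm{kl}(q\|u)},\qquad\Lambda(q)=\log\frac{g^*(q)}{g(q)}\ge0 .$$

**Lemma 6.** We have $\int g^*\le C$ and $\int h\,\psi(\Lambda)\le C\psi(D)$.

*Proof.* The map $g\mapsto g^*$ is sublinear, so for the first claim it suffices to treat $g=\beta_j$. By symmetry, assume $p=j/m\le1/2$.

We have $\beta_j(u)=\beta_j(p)e^{-m\,\mathrm{kl}(p\|u)}$. Since KL divergence dominates squared Hellinger distance,
$$\mathrm{kl}(p\|u)+\mathrm{kl}(q\|u)\ge(\sqrt p-\sqrt u)^2+(\sqrt q-\sqrt u)^2\ge\tfrac12(\sqrt p-\sqrt q)^2.$$
Substituting $q=s^2$ and using (5),
$$\int\beta_j^*\le\beta_j(p)\int_0^12s\,e^{-m(s-\sqrt p)^2/2}\,ds\le\frac{Cm}{1+\sqrt j}\cdot\frac{C(1+\sqrt j)}m\le C.$$

For the second claim, Jensen's inequality gives
$$\int h\Lambda=D+\int h\log(g^*/h)\le D+\log\int g^*\le D+C.$$
By concavity, $\int h\,\psi(\Lambda)\le\psi(D+C)\le C\psi(D)$. ∎

**Lemma 7.** At every $q$, the function $g$ is $(L_0(q),m)$-regular, where
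$$L_0(q)=3\max\{1,\sigma\sqrt m\}\,\psi(\Lambda(q)).$$

*Proof.* Write $\Lambda=\Lambda(q)$ and $L_0=L_0(q)$. The function $H(\tau)=\log(g(u)/g(q))+m\kappa(\tau)$ is convex, and $H(0)=0$. By the definition of $\Lambda$, we have $H\le\Lambda+2m\kappa$.

Put $A=\max\{1,\sigma\sqrt m\}$, $\gamma=\log(e^2+\Lambda)$ and $\lambda=\gamma/A$, so that $L_0\lambda=3e^\gamma$. By (7) and the power series of the exponential,
$$m\kappa(\pm\lambda)\le A^2(e^{\gamma/A}-1-\gamma/A)\le e^\gamma.$$
Thus $H(\pm\lambda)\le L_0\lambda$.

By convexity, $H(\tau)\le L_0|\tau|$ for $|\tau|\le\lambda$. Hence $|H'(0)|\le L_0$, and so $H(\tau)\ge-L_0|\tau|$ for all $\tau$. For $|\tau|\ge\lambda$ we have $\Lambda\le L_0|\tau|$. Altogether,
$$-L_0|\tau|\le H(\tau)\le L_0|\tau|+2m\kappa(\tau)\quad\text{for all }\tau.$$
Subtracting $m\kappa(\tau)$ proves the lemma. ∎

**Lemma 8.** If $g$ is $(L,m)$-regular at a point $p\le1/m$, then it is $(L+1,m)$-regular at every $q\le p$.

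*Proof.* Regularity gives $|\partial_t\log g|\le L$ at $p$. By (8), $-1\le\partial_t\log g\le L+1$ on $(0,p]$. This proves the required bound for $u\le p$. For $u>p$,
$$|\log(g(u)/g(q))|\le(L+1)\big(t(p)-t(q)\big)+L\big(t(u)-t(p)\big)+m\,\mathrm{kl}(p\|u).$$
Finally, $\mathrm{kl}(p\|u)\le\mathrm{kl}(q\|u)$ because $q\le p<u$. ∎

**Lemma 9.** If $g$ is $(L,m)$-regular at $q$ and $L\ge\max\{1,\sigma\sqrt m\}$, then $R$ is $(CL,2n)$-regular at $q$.

*Proof.* It suffices to show that $x$ is $(CL,m+1)$-regular at $q$. Let $X(\tau)=dx/d\tau=u(1-u)x'(u)$. Then
$$|\log(X(\tau)/X(0))|\le2L|\tau|+m\kappa(\tau).$$
By (7), the right side is at most 3 on $[-1/L,0]$. Integrating $X$ over that interval gives $X(0)/x(q)\le e^3L$.

For $\tau\ge0$, integrating $X$ over $[0,\tau]$ gives
$$1\le\frac{x(u)}{x(q)}\le1+e^3L\tau\,e^{2L\tau+m\kappa(\tau)}\le e^{(e^3+2)L\tau+m\kappa(\tau)}.$$
For $\tau\le0$, the convex function $\log(x(u)/x(q))+(m+1)\kappa(\tau)$ lies above its tangent at 0, whose slope is $X(0)/x(q)$. Hence
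$$0\ge\log(x(u)/x(q))\ge-e^3L|\tau|-(m+1)\kappa(\tau). \qquad ∎$$

## 5. Proofs of the upper bounds

**Theorem 1(c).** By (8), $R$ is $(2n,0)$-regular at every point. Lemma 5 gives
$$T(q)\le\frac{Cn}{\sqrt{Nq(1-q)}}. \tag{9}$$
The slope $x_k'$ is the Beta$(n-k,k)$ density. So $w=(1-q)x_k'$ satisfies $\int w=k/n$ and
$$\int wT\le\frac{Cn}{\sqrt N}\cdot\frac{\Gamma(n-k-\frac12)\,\Gamma(k+\frac12)}{\Gamma(n-k)\,\Gamma(k)}\le Cn\sqrt{\frac k{(n-k)N}}.$$
The last expression also dominates $\sqrt{n/N}$. Now (c) follows from (6) and the first claim of Lemma 4.

**Theorem 1(a).** Both $\hat P_y$ and $P_y$ are linear in $y'$. So (c) gives the bound $C\min\{1,n^{3/2}/\sqrt N\}$ for every $y$. It remains to prove the bound $C\sqrt{n/N}\,\psi(D)$, and for this we may assume $N\ge n$. Put $\mu=\int y'\le1$. We prove the stronger statement
$$\mathbb E|\hat P_y-P_y|\le C\mu\sqrt{n/N}\,\psi(D). \tag{10}$$
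By linearity, assume $\mu=1$, so that $w=(1-q)h$. Let $\delta=1/(4m)$.

*Quantiles $q\ge\delta$.* Here $(1-q)L_0(q)/\sigma\le6\sqrt m\,\psi(\Lambda(q))$. Lemmas 7, 9 and 5 give
$$\int_\delta^1wT\le C\sqrt{\frac nN}\int h\,\psi(\Lambda)+\frac{Cn}N .$$

*Quantiles $q<\delta$.* Fix any $p\in[\delta,2\delta]$. Since $mp\le1/2$, we have $L_0(p)=3\psi(\Lambda(p))$. Lemmas 7, 8, 9 and 5 give
$$T(q)\le \frac{C\psi(\Lambda(p))}{\sqrt{Nq}}+\frac{Cn}N.$$
Moreover, $h(u)(1-u)^{-m}$ is nondecreasing and $(1-p)^m\ge1/2$, so $h(q)\le2h(p)$. Therefore
$$\int_0^\delta wT\le C\sqrt{\frac\delta N}\,h(p)\,\psi(\Lambda(p))+\frac{Cn}N .$$
Averaging over $p\in[\delta,2\delta]$ gives the same bound as for the range $q\ge\delta$.

Since $n/N\le\sqrt{n/N}$, inequality (10) follows from Lemma 6 and (6).

**Theorem 1(b).** We have $g\ge x'\ge\varepsilon\mu h$, so $D\le\log(1/\varepsilon)+\log(1/\mu)$. The function $\psi$ is subadditive, and $\mu\,\psi(\log(1/\mu))$ is bounded on $(0,1]$. Hence $\mu\psi(D)\le C\psi(\log(1/\varepsilon))$. Now apply (10). ∎

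**Corollary 3.** For (a), assume $N\ge5$, since otherwise the estimate 0 suffices. Split the sample into five disjoint batches of size $\lfloor N/5\rfloor$. Let $\tilde P_{x_k}$ be the median of the five batch estimates of $P_{x_k}$, and extend to all $y$ linearly in $y'$.

If the median errs by more than a threshold, then so do at least three batches. Theorem 1(c), Markov's inequality and independence give, for $s>0$,
$$\Pr\Big[\max_k|\tilde P_{x_k}-P_{x_k}|>s\,\frac{n^{3/2}}{\sqrt N}\Big]\le \frac C{s^3}\sum_{k<n}(n-k)^{-3/2}\le \frac C{s^3}.$$
Integrate over $s\ge1$. The supremum of the error over $y$ is at most the maximum over $k$, which proves (a).

For (b), apply Lemma 4 with $w=y$. Use (9), together with $0\le y\le1$ and $\int|y'|\le1$. ∎

## 6. Lower bounds

We use Le Cam's two-point method [10] in the following form. Suppose two instances have target values that differ by $\Delta$, and the laws of their data have KL divergence at most $1/2$. Then every estimator has mean absolute error at least $\Delta/4$ on one of them. Indeed, Pinsker's inequality bounds the total variation distance by $1/2$, so the two errors sum to at least $\Delta/2$.

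The idea is to reparametrize the bid function on a short interval. The statistical cost of doing so does not depend on $x$. The resulting change in values is amplified by the logarithmic derivative of $x'$.

**Lemma 10.** Let $J\subset(0,1)$ be a closed interval of length $\ell$, and let $J_0$ be its middle two-thirds. Let $r,K\ge1$, and put $w=(1-q)y'$ and $Z=w/x'$. Suppose that $x(0)\ge1/4$ and that, on $J$,
$$x'\le\frac K\ell,\qquad|(\log x')'|\le\frac{Kr}\ell,\qquad|(\log x')''|\le\frac{Kr}{\ell^2},\qquad|(\log Z)'|\ge\frac r{K\ell}.$$
Then, for both payment formats,
$$\mathcal R_N(x,y)\ge c_K\min\Big\{1,\frac r{\sqrt{N\ell}}\Big\}\int_{J_0}w,$$
where $c_K>0$ depends only on $K$.

*Proof.* Constants in this proof may depend on $K$. Since $x\ge1/4$, the hypotheses imply that, on $J$,
$$R\le C/\ell,\qquad|(\log R)'|\le Cr/\ell,\qquad|(\log R)''|\le Cr/\ell^2. \tag{11}$$

*The first instance.* Let $v_0$ be a smooth bijection of $[0,1]$ with positive derivative that increases linearly from $1/4$ to $3/4$ on $J$. Let $b_0$ be its bid function, and put $a_0=v_0-\iota b_0$.

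For first-price payments, (1) gives $b_0\le v_0(1-x(0)/x)\le 3v_0/4$. So in both formats $1/16\le a_0\le1$ on $J$. By (3) and (11), also $|a_0'|\le C/\ell$ on $J$.

*The second instance.* Fix a smooth function $\rho:\mathbb R\to[0,1]$ that has compact support in $(0,1)$ and equals 1 on $[1/6,5/6]$. Let
$$\eta=c_0\min\Big\{\frac1r,\frac1{\sqrt{N\ell}}\Big\},\qquad\phi(q)=q+\eta\ell\,\rho\Big(\frac{q-\min J}\ell\Big),$$
where $c_0>0$ is a sufficiently small constant. Then
$$0\le\phi(q)-q\le\eta\ell,\qquad |\phi'-1|\le C\eta\le\tfrac12,\qquad |\phi''|\le C\eta/\ell.$$
So $\phi$ is an increasing diffeomorphism of $[0,1]$ that maps $J$ onto itself and is the identity outside $J$. Define
$$b_1=b_0\circ\phi,\qquad v_1=\iota b_1+b_1'/R.$$
Then $(x^\iota b_1)'=v_1x'$ and $b_1(0)=0$. So $b_1$ is the equilibrium bid function for $v_1$, provided that $v_1$ is a valid quantile function.

To check this, use $b_0'=a_0R$ to write
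$$v_1=v_0\circ\phi+(a_0\circ\phi)(e^E-1),\qquad E=\log (R\circ\phi)-\log R+\log\phi'.$$
By (11), $|E|\le C\eta r$ on $J$. Also
$$E'=\big((\log R)'\circ\phi\big)\,\phi'-(\log R)'+\phi''/\phi'$$
satisfies $|E'|\le C\eta r/\ell$ there. Since $\eta r\le c_0$, we get $v_1'\ge1/(4\ell)-Cc_0/\ell>0$ on $J$. Outside $J$, and near its endpoints, $v_1=v_0$. Thus $v_1$ is a smooth bijection of $[0,1]$ with positive derivative.

*Divergence.* The two bid laws are the images under $b_0$ of the laws of $\phi(U)$ and $U$, where $U$ is uniform. For $N$ samples, their KL divergence is at most
$$-N\int\log\phi'=N\int(\phi'-1-\log\phi')\le N\int(\phi'-1)^2\le CN\eta^2\ell\le\tfrac12 .$$

*Separation.* Integration by parts gives
$$\int w(v_1-v_0)=\int_JZ\,\big(x^\iota(b_1-b_0)\big)'=-\int_JZ'x^\iota(b_1-b_0).$$
The function $Z'$ has constant sign on $J$, and $b_1\ge b_0$. For $q\in J_0$, (11) and $\eta r\le c_0$ give
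$$b_1(q)-b_0(q)=\int_q^{q+\eta\ell}a_0R\ge c\,\eta\ell R(q).$$
Since $Zx^\iota R=w$ and $|Z'|\ge rZ/(K\ell)$, the two revenues differ by at least $c\,\eta r\int_{J_0}w$. Le Cam's bound finishes the proof. ∎

The upper bounds in Theorem 2 follow from Theorem 1. We now prove the lower bounds.

**Theorem 2(c) and (a).** We first note that, for $j\le m/2$ and $s=(j+1)/n\le1/2$,
$$\int_{s/2}^{3s/2}\beta_j\ge c. \tag{12}$$
The density $\beta_j$ has mean $s$ and variance at most $s^2/(j+1)$, so Chebyshev's inequality proves (12) for $j\ge7$. For $j\le6$, the interval has length at least $1/n$, and on it $1/6\le mq\le11$ and $q\le3/4$. Hence $\beta_j\ge36^{-6}e^{-22}(m+1)$ there, which proves (12) in this case too.

Let $y=x_k$ and $j=n-1-k$. We apply Lemma 10 with $r=m$.

*Case $k\ge n/2$.* Take
$$x=\tfrac12+\tfrac12x_1,\qquad s=(n-k)/n,\qquad J=[s/4,\,7s/4].$$
On $J$ we have $q\asymp\ell$ and $q\le7/8$. So $x'=\frac12(m+1)q^m\le C$, and the first two derivatives of $\log x'$ are $m/q$ and $-m/q^2$. Since $Z\propto q^{j-m}(1-q)^{m-j+1}$ and $j\le m/2$, we have $|(\log Z)'|\ge m/(2q)$.

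The hypotheses of Lemma 10 therefore hold with an absolute $K$. By (12), $\int_{J_0}w\ge c$. The resulting lower bound is $c\min\{1,n/\sqrt{Ns}\}$, which has the required order.

*Case $k<n/2$.* Take
$$x=\tfrac12+\tfrac12x_{n-1},\qquad s=k/n,\qquad J=[1-7s/4,\ 1-s/4].$$
The hypotheses on $x'$ follow from the previous case by reflection. Now $Z\propto q^j(1-q)^{1-j}$ with $j>m/2$, so
$$(\log Z)'=\frac jq+\frac{j-1}{1-q}\ge \frac{cm}\ell.$$
For $j\ge2$ the inequality holds because $j-1\ge m/4$. For $j=1$ it holds because then $m=1$ and $\ell=1/2$.

By the reflection of (12), $\int_{J_0}w\ge cs$. The resulting lower bound is
$$c\,s\min\{1,n/\sqrt{Ns}\}=c\min\{k/n,\sqrt{nk/N}\},$$
which again has the required order.

This proves (c). Taking $k=n-1$ proves (a).

**Theorem 2(b).** Let $r$ be the largest integer in $[1,m]$ with $\varepsilon r(4r)^r\le4$. It exists because $r=1$ qualifies. Either $r=m$, or maximality gives $\log(1/\varepsilon)\le Cr\log(r+1)$ and hence $\psi(\log(1/\varepsilon))\le Cr$. In both cases,
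$$r\ge c\min\{n,\psi(\log(1/\varepsilon))\}.$$

Take $y=x_{n-1}$, $z=\frac12+\frac12x_{n-1-r}$ and $x=(1-\varepsilon)z+\varepsilon y$. Then $x(0)\ge1/4$ and
$$x'=\tfrac{1-\varepsilon}2\beta_r+\varepsilon\beta_0\le m+1.$$
Let $\ell=1/(4m)$, $J=[\ell,2\ell]$ and $\theta=\frac{1-\varepsilon}2\beta_r/x'$. On $J$ we have $\beta_r/\beta_0\ge(mq/r)^r\ge(4r)^{-r}$, so
$$\frac{1-\theta}\theta\le4\varepsilon(4r)^r\le\frac{16}r.$$
Thus $\theta\ge1/17$ and $r(1-\theta)\le16$ on $J$. Direct differentiation gives
$$(\log x')'=\frac{\theta r-mq}{q(1-q)},\qquad\theta'=\frac{r\theta(1-\theta)}{q(1-q)}\le\frac{32}\ell,\qquad-(\log Z)'=\frac1{1-q}+\frac{\theta r}{q(1-q)}\ge\frac r{34\ell}.$$
The first two formulas imply $|(\log x')'|\le Cr/\ell$ and $|(\log x')''|\le Cr/\ell^2$.

Finally, $w=(m+1)(1-q)^{m+1}\ge(m+1)/4$ on $J$, so $\int_{J_0}w\ge1/24$. Lemma 10 gives $\mathcal R_N(x,y)\ge c\min\{1,r\sqrt{n/N}\}$, as required. ∎

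## 7. Why the estimator had to change

A sharper analysis of (2) could not give Theorem 1. In fact, the bound stated in [1, Theorem 3.1] fails for that estimator when $n$ grows with $N$.

**Proposition 11.** Consider all-pay bids with $x=x_1$, $y=x_{n-1}$, uniform values and $N=n^5$. As $n\to\infty$, the mean absolute error of (2) tends to infinity, although $16n^2\log N/\sqrt N\to0$. If (2) is clipped to $[0,1]$, its error stays bounded away from zero.

*Proof.* Here $b'(u)=(n-1)u^{n-1}$ and $P_y\le1/n$. Represent the uniform order statistics as $U_{(i)}=S_i/S_{N+1}$, where $S_i$ is a sum of $i$ independent standard exponentials.

By the central limit theorem and independence, the event $\{S_n\ge n+2\sqrt n,\ S_{n+1}-S_n\ge2\}$ has a positive limiting probability. By Chebyshev's inequality, $S_{N+1}\le N(1+1/n)$ with probability tending to one. So, with probability bounded away from zero,
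$$U_{(n)}\ge\frac{n+\sqrt n}N\quad\text{and}\quad U_{(n+1)}-U_{(n)}\ge\frac1N .$$

For large $n$ we have $i_0=n$. All terms of (2) are nonnegative. On the event above, with $q=n/N$, the term $i=n$ alone is at least
$$(1-q)^{n-1}q^{2-n}\cdot\frac{n-1}N\,q^{n-1}(1+n^{-1/2})^{n-1}\ \ge\ c\,n^{-8}e^{\sqrt n/2}.$$
This tends to infinity, and both claims follow. ∎

The same event shows that the weighted quantile bound in [1, Lemma 6.1] is not uniform in $n$. The example does not contradict $\sqrt N$-consistency for fixed $n$. None of our proofs uses the error bounds of [1].

## References

1. S. Chawla, J. Hartline, D. Nekipelov, A. Shah. *Mechanism Redesign.* arXiv:1708.04699.
2. S. Chawla, J. Hartline, D. Nekipelov. *Mechanism Design for Data Science.* EC 2014. arXiv:1404.5971.
3. S. Chawla, J. Hartline, D. Nekipelov. *A/B Testing of Auctions.* EC 2016. arXiv:1606.00908.
4. S. Chawla, J. Hartline. *Auctions with Unique Equilibria.* EC 2013.
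5. R. Myerson. *Optimal Auction Design.* Mathematics of Operations Research 6 (1981).
6. J. Hartline, S. Taggart. *Sample Complexity for Non-Truthful Mechanisms.* EC 2019. arXiv:1608.01875.
7. P. Andreyanov, G. Franguridi. *Nonparametric Inference on Counterfactuals in First-Price Auctions.* arXiv:2106.13856.
8. S. Bobkov, M. Ledoux. *One-Dimensional Empirical Measures, Order Statistics, and Kantorovich Transport Distances.* Memoirs of the AMS 261 (2019).
9. W. Jiang, C.-H. Zhang. *General Maximum Likelihood Empirical Bayes Estimation of Normal Means.* Annals of Statistics 37 (2009).
10. A. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009, Chapter 2.
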